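\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\llangle}{\langle\hspace{-2.5pt}\langle}
\newcommand{\rrangle}{\rangle\hspace{-2.5pt}\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Bilipschitz max filtering by counting vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a finite group $G\leq\operatorname{O}(d)$, Cahill, Iverson, Mixon, and Packer proved that a large max filter bank with random unit templates is bilipschitz with high probability.
We give a short, elementary proof of their theorem, constants included.
It takes a union bound over the vertices of a polytope, and it needs no net, no concentration inequality, and no Gaussian estimate.
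It also saves a factor of $|G|$ in the number of templates and in the exponent of the failure probability.
\end{abstract}

\section{Introduction}

When data are only defined up to the action of a group, one wants features that ignore the action and still respect distances between orbits.
\textit{Max filter banks} were introduced for this purpose by Cahill, Iverson, Mixon, and Packer~\cite{CIMP}.
Their main result (Theorem~18 in~\cite{CIMP}) gives explicit bilipschitz bounds when the group is finite and the templates are drawn uniformly from the sphere.

The difficulty is the lower bound, which must hold for a continuum of pairs of orbits at once.
In~\cite{CIMP}, the pigeonhole principle reduces it to a property of the templates known as \textit{projective uniformity}~\cite{ABFM}.
That property is then verified with a net of the sphere, a volumetric bound on the size of the net, a Chernoff bound, and a Gaussian comparison that involves a chi-squared tail bound.

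Later work has gone in two directions.
Mixon and Qaddura~\cite{MQ} used the geometry of Voronoi cells to obtain a better, dimension-free distortion bound for Gaussian templates.
Balan and Tsoukanis~\cite{BT} showed that for finite groups, every injective max filter bank is bilipschitz.
This now has a short proof based on a lemma of Sverdlov et al.~\cite{SDDA} (see~\cite{T}), but that proof supplies no constants, and so it does not recover the theorem in~\cite{CIMP}.

In this paper, we avoid the net and the estimates that come with it by means of one observation:
\begin{center}
\textit{If some vector witnesses failure, then so does a vertex of a polytope.}
\end{center}
A vertex is determined by $d$ templates, and so it is independent of the others.
It therefore suffices to count vertices and multiply probabilities.
Conditioning on the few points that determine a face is a classical device in the study of random polytopes~\cite{DFM}, coverings of the sphere~\cite{BCL}, and sample compression~\cite{FW}; our contribution is to apply it here.
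The pigeonhole step is adapted from~\cite{CIMP}.
We pigeonhole over $G$ rather than $G\times G$, a saving that already appears in~\cite{MQ} in a finer form.

In Section~\ref{sec.prelim}, we fix notation and record two simple estimates.
In Section~\ref{sec.main}, we prove the theorem; see Theorem~\ref{thm.main} and Corollary~\ref{cor.cimp}.
These two sections contain the entire proof.
In Section~\ref{sec.few}, we show as a supplement that the same idea gives explicit bounds with as few as $2d$ templates, and we close with a discussion in Section~\ref{sec.discussion}.

\section{Preliminaries}
\label{sec.prelim}

Throughout, $G\leq\operatorname{O}(d)$ is a finite group of order $m$.
We write $[x]:=G\cdot x$ for the orbit of $x\in\mathbb{R}^d$, and we give $\mathbb{R}^d/G$ the metric $\dist([x],[y]):=\min_{h\in G}\|x-hy\|$.

\begin{definition}
The \textbf{max filter bank} with \textbf{templates} $z_1,\ldots,z_n\in\mathbb{R}^d$ is the map
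\[
\Phi\colon\mathbb{R}^d/G\to\mathbb{R}^n,
\qquad
\Phi([x]):=\{\llangle[z_i],[x]\rrangle\}_{i=1}^n,
\qquad
\llangle[z],[x]\rrangle:=\max_{g\in G}\langle gz,x\rangle.
\]
\end{definition}

\begin{lemma}
\label{lem.upper}
If the templates are unit vectors, then $\|\Phi([x])-\Phi([y])\|\leq\sqrt{n}\cdot\dist([x],[y])$.
\end{lemma}

\begin{proof}
Each coordinate of $x\mapsto\Phi([x])$ is a maximum of $1$-Lipschitz functions and is constant on orbits.
Its values at $x$ and $y$ thus differ by at most $\|x-hy\|$ for every $h\in G$.
\end{proof}

\begin{lemma}
\label{lem.slab}
If $z\sim\mathsf{Unif}(S^{d-1})$, $\|v\|\geq1$, and $t>0$, then $\mathbb{P}\{|\langle z,v\rangle|\leq t\}\leq t\sqrt{ed}$.
\end{lemma}

\begin{proof}
The case $d=1$ is trivial, so take $d\geq2$.
After shrinking and rotating $v$, we may assume it is the first standard basis vector.
Write $z=w/\|w\|$ with $w$ uniform in the unit ball $B^d$.
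The event places $w$ in the cylinder $[-t,t]\times B^{d-1}$, while $B^d$ contains the cylinder $[-d^{-1/2},d^{-1/2}]\times(1-\frac1d)^{1/2}B^{d-1}$.
The probability is at most the ratio of the volumes of these cylinders, which is $t\sqrt{d}\,(1+\frac{1}{d-1})^{(d-1)/2}\leq t\sqrt{ed}$.
\end{proof}

We will also use a textbook fact (Chapter~8 in~\cite{S}): a bounded polyhedron in $\mathbb{R}^d$ is the convex hull of its vertices, and each vertex satisfies $d$ linearly independent defining inequalities with equality.

\section{Stability from vertices}
\label{sec.main}

This section is devoted to the following result.

\begin{theorem}
\label{thm.main}
Suppose $0<\delta\leq1/(9m^2\sqrt{d})$ and $n\geq12md\log(2/\delta)$, and let the templates $z_1,\ldots,z_n\sim\mathsf{Unif}(S^{d-1})$ be independent.
Then with probability at least $1-e^{-n/(12m)}$,
\begin{equation}
\label{eq.bilip}
\delta\cdot\dist([x],[y])
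\leq\|\Phi([x])-\Phi([y])\|
\leq\sqrt{n}\cdot\dist([x],[y])
\qquad
\forall x,y\in\mathbb{R}^d.
\end{equation}
\end{theorem}

\begin{corollary}[Theorem~18 in~\cite{CIMP}]
\label{cor.cimp}
For independent templates $z_1,\ldots,z_n\sim\mathsf{Unif}(S^{d-1})$, the bounds \eqref{eq.bilip} hold with probability at least $1-e^{-n/(12m^2)}$ when
\[
\delta=\Big(\frac{\pi}{128m^4}\cdot\frac{1}{2d+3\log(4m^2)}\Big)^{1/2},
\qquad
n\geq12m^2d\log(\tfrac{2}{\delta}+1).
\]
\end{corollary}

Indeed, this choice satisfies $\delta^2\leq\pi/(256m^4d)<1/(81m^4d)$ and $n\geq12md\log(2/\delta)$, and so Theorem~\ref{thm.main} applies.
The theorem in turn rests on one lemma.

\begin{lemma}
\label{lem.vertex}
Take $k\geq d$ and $\delta>0$, and let $w_1,\ldots,w_k\sim\mathsf{Unif}(S^{d-1})$ be independent.
Then
\[
\mathbb{P}\Big\{\exists u\in S^{d-1}\text{ such that }|\langle w_i,u\rangle|\leq\delta\text{ for all }i\Big\}
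\leq(2/\delta)^d\,(e\delta\sqrt{d})^k.
\]
\end{lemma}

\begin{proof}
Almost surely, any $d$ of the $w_i$ form a basis, and so
\[
P:=\{v\in\mathbb{R}^d:|\langle w_i,v\rangle|\leq\delta\text{ for all }i\}
\]
is bounded.
If $P$ contains a unit vector, then it has a vertex of norm at least $1$.
Each vertex solves one of the $2^d\binom{k}{d}$ systems
\[
\langle w_i,v\rangle=\pm\delta\quad(i\in T),
\qquad
|T|=d.
\]
Fix a system and condition on $\{w_i\}_{i\in T}$, which determines its solution $v$.
If $\|v\|\geq1$, then Lemma~\ref{lem.slab} and the independence of the other $k-d$ vectors give $v\in P$ with probability at most $q^{k-d}$, where $q:=\delta\sqrt{ed}$.
By the union bound and the binomial theorem, the desired probability is at most
\[
2^d\tbinom{k}{d}q^{k-d}
=(2/\delta)^d\cdot\tbinom{k}{d}\delta^dq^{k-d}
\leq(2/\delta)^d(\delta+q)^k.
\]
Finally, $\delta+q\leq(1+\sqrt{e})\,\delta\sqrt{d}\leq e\delta\sqrt{d}$.
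\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The upper bound is Lemma~\ref{lem.upper}.
Put $k:=\lceil n/m\rceil\geq12d\log(2/\delta)\geq d$, and suppose the lower bound fails for some $x$ and $y$, so that $[x]\neq[y]$.
For each $i$, choose $g_i$ and then $h_i$ in $G$ so that $\llangle[z_i],[x]\rrangle=\langle g_iz_i,x\rangle$ and $\llangle[z_i],[y]\rrangle=\langle g_iz_i,h_iy\rangle$.
Then
\[
|\langle g_iz_i,x-h_iy\rangle|
\leq\|\Phi([x])-\Phi([y])\|
<\delta\cdot\dist([x],[y])
\leq\delta\|x-h_iy\|.
\]
By the pigeonhole principle, $h_i$ takes a common value $h$ on some set $S$ of $k$ indices.
The unit vector $u:=(x-hy)/\|x-hy\|$ then satisfies $|\langle g_iz_i,u\rangle|\leq\delta$ for all $i\in S$.

There are $\binom{n}{k}m^k\leq(enm/k)^k\leq(em^2)^k$ possibilities for $S$ and $\{g_i\}_{i\in S}$.
For each fixed possibility, the vectors $\{g_iz_i\}_{i\in S}$ are independent and uniform on the sphere.
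By the union bound and Lemma~\ref{lem.vertex}, the lower bound fails with probability at most
\[
(2/\delta)^d\,(e^2m^2\delta\sqrt{d})^k
\leq e^{k/12}\,(e^2/9)^k
\leq e^{-k/12}
\leq e^{-n/(12m)},
\]
where the second inequality uses $e^{13/6}<9$.
\end{proof}

\section{Stability with few templates}
\label{sec.few}

Nothing in this section is needed for the proof above.
Here, we count edges of cones in the space of pairs $(x,y)$, which makes the pigeonhole step unnecessary.

\begin{theorem}
\label{thm.few}
Take $n\geq2d$ and $t>0$, and let the templates $z_1,\ldots,z_n\sim\mathsf{Unif}(S^{d-1})$ be independent.
Then with probability at least $1-(9nm^2)^{2d-1}(2m^2dt)^{n-2d+1}$,
\[
\|\Phi([x])-\Phi([y])\|_1\geq t\cdot\dist([x],[y])
\qquad
\forall x,y\in\mathbb{R}^d.
\]
\end{theorem}

Letting $t\to0$ shows that $2d$ random templates are almost surely bilipschitz, as was known by combining Corollary~13 in~\cite{CIMP} with~\cite{BT}.
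Taking $n=4d$ and $t=1/(144m^4d^2)$ shows that with probability at least $1-2^{-2d-1}$, the \textit{distortion} (the ratio of the optimal upper and lower Lipschitz bounds) is at most $n/t=576m^4d^3$.

Our proof compares two piecewise linear functions one cell at a time, as in~\cite{SDDA,T}, and it obtains constants by counting.
We use the conic form of our textbook fact: a polyhedral cone in $\mathbb{R}^{2d}$ that contains no line is generated by its extreme rays, and each of these satisfies $2d-1$ linearly independent defining inequalities with equality.

\begin{proof}[Proof of Theorem~\ref{thm.few}]
We may assume $p:=2m^2dt\leq1$.
Put
\[
F(x,y):=\sum_{i=1}^n\min_{g,h\in G}|\langle z_i,gx-hy\rangle|,
\qquad
Q(x,y):=\min_{g\in G}\|x-gy\|_\infty.
\]
Since $\|\Phi([x])-\Phi([y])\|_1\geq F(x,y)$ and $\dist([x],[y])\leq\sqrt{d}\,Q(x,y)$, it suffices to show $F\geq t\sqrt{d}\,Q$.
Consider the linear equations
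\[
\langle z_i,gx-hy\rangle=0,
\qquad
(x-gy)_j=\pm(x-hy)_\ell,
\qquad
y_j=0,
\]
for all $g,h\in G$, all indices $i,j,\ell$, and both signs.
There are $N:=nm^2+2m^2d^2+d\leq3nm^2d$ of them, and their only common solution is the origin.
The nontrivial ones therefore cut $\mathbb{R}^{2d}$ into closed polyhedral cones that contain no line.
On each cone, $F$ is a sum of minima of linear functionals, hence superadditive.
Also, the functionals $\pm(x-gy)_j$ keep a fixed order on the cone, and so $Q$ is linear there.
Thus, $F\geq t\sqrt{d}\,Q$ holds everywhere once it holds on every line that is the solution set of $D:=2d-1$ of the equations.

Fix $D$ of the equations, and condition on the templates they involve, of which there are at most $D$.
There is nothing to check unless the solution set is a line spanned by some $(x,y)$ with $Q(x,y)=1$.
In that case, $\|gx-hy\|\geq1$ for all $g,h\in G$.
If $F(x,y)<t\sqrt{d}$, then each remaining template satisfies $|\langle z_i,gx-hy\rangle|\leq t\sqrt{d}$ for some $g$ and $h$.
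These events are independent, and by Lemma~\ref{lem.slab}, each has probability at most $m^2t\sqrt{d}\cdot\sqrt{ed}\leq p$.
Since $D\geq d$, the total failure probability is at most $\binom{N}{D}p^{n-D}\leq(eN/D)^Dp^{n-D}\leq(9nm^2)^Dp^{n-D}$.
\end{proof}

\section{Discussion}
\label{sec.discussion}

We end with two remarks on the reach of this approach.

\textbf{Projective uniformity.}
Lemma~\ref{lem.vertex} makes no reference to the group.
Summing it over subsets shows that, except with probability at most $\binom{n}{k}(2/\delta)^d(e\delta\sqrt{d})^k$, every unit vector $u$ satisfies $|\langle z_i,u\rangle|\leq\delta$ for fewer than $k$ indices $i$.
This gives projective uniformity, which is also used to bound the distortion of sorting-based embeddings~\cite{DWTLB}.

\textbf{Distortion.}
The distortion bounds obtained here grow with $d$, and so they do not supersede the bound in~\cite{MQ} for large banks of Gaussian templates.
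On the other hand, Theorem~\ref{thm.few} needs only $O(d)$ templates, regardless of the group.
Can $O(d)$ templates achieve a distortion that is bounded in terms of $m$ alone?

\end{document}
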